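# A short proof of Wu's upper bound in Goldbach's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(N)$ count the ways of writing the even integer $N$ as a sum of two primes. Wu proved that $D(N)\le 7.8209\,C_NN/(\log N)^2$ for large $N$, using Chen's double sieve and an extensive numerical computation. We give a short proof of this inequality, with the smaller constant $68/9+o(1)$. It applies the linear sieve once, and needs no weighted inequality, switching principle, numerical computation or spectral theory.

*Mathematics Subject Classification:* 11P32, 11N35, 11N13.

**Contents**

§ 1. Introduction
§ 2. Preliminary lemmas
§ 3. A mean value of Kloosterman fractions
§ 4. The dispersion method
§ 5. Proof of Theorem 2
§ 6. Proof of Theorem 1
References

## § 1. Introduction

Throughout, $N$ is a large even integer and $p$ is a prime. Put
$$D(N):=|\{p\le N: N-p\text{ is prime}\}|.$$
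Goldbach's conjecture says that $D(N)$ is positive, and Hardy & Littlewood [9] predicted that $D(N)\sim2\Theta(N)$, where
$$\Theta(N):=\frac{C_NN}{(\log N)^2},\qquad C_N:=\prod_{p\mid N,\ p>2}\frac{p-1}{p-2}\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big).$$
Bounds of the shape
$$D(N)\le\{a+o(1)\}\,\Theta(N)\tag{1.1}$$
were obtained by Selberg [16] with $a=16$, by Pan [13] with $a=12$, and by Bombieri & Davenport [1] with $a=8$. The linear sieve turns a level of distribution $N^\theta$ for the primes in the class of $N$ into the value $a=4/\theta$. Thus $8$ corresponds to the Bombieri–Vinogradov theorem.

Keeping $\theta=\frac12$, Chen [3] reached $7.8342$ with his double sieve, and in 2004 Wu ([18], Theorem 1) reached $7.8209$. Wu's proof combines a weighted inequality of 21 terms with the switching principle. This leads to functional inequalities containing integrals of dimension up to six, which are discretised and solved by computer. In 2023 Lichtman [12] obtained $6.7814$. He combined Wu's procedure with levels $\theta>\frac12$, derived from the spectral theory of automorphic forms and the Kim–Sarnak bound.

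Our aim is to prove Wu's theorem with neither the double sieve nor spectral theory.

**Theorem 1.** *The inequality (1.1) holds with $a=68/9=7.555\ldots$ In particular, for all sufficiently large even $N$,*
$$D(N)\le7.8209\,\Theta(N).$$

We deduce this from a mean value theorem. For $f$ of finite support and $(d,N)=1$, write
$$\Delta(f;d):=\sum_{\ell\equiv N\ (\mathrm{mod}\ d)}f(\ell)-\frac1{\varphi(d)}\sum_{(\ell,d)=1}f(\ell).$$
Let $\Lambda_N$ be the von Mangoldt function restricted to $[1,N)$. A function $\lambda$ is *well factorable of level* $\mathcal D$ if, whenever $\mathcal D=\mathcal D_1\mathcal D_2$ with $\mathcal D_i\ge1$, we can write $\lambda=\lambda_1*\lambda_2$ with $|\lambda_i|\le1$ and $\lambda_i$ supported in $[1,\mathcal D_i]$.

**Theorem 2.** *Let $0<\varepsilon<\frac1{100}$ and $A>0$. If $\lambda$ is well factorable of level $\mathcal D:=N^{9/17-2\varepsilon}$, then*
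$$\sum_{(d,N)=1}\mu(d)^2\lambda(d)\,\Delta(\Lambda_N;d)\ll_{\varepsilon,A}\frac N{(\log N)^A}.$$

For a fixed residue class, the exponent $9/17$ is due to Fouvry & Iwaniec [7], who used spectral theory. Here the residue is as large as the primes being counted. This causes no loss, because our only estimate for exponential sums is that of Weil.

We use Linnik's dispersion method in the form developed by Fouvry & Iwaniec ([6], [7]) and Bombieri, Friedlander & Iwaniec [2]. The factorisation of the modulus, the removal of small prime factors and the passage to Kloosterman fractions all come from these works. Fouvry [5] obtained uniformity in large residues for convolutions with one short factor.

The closest result is that of Rakhmonov [15]. Using Weil's bound, he treats products $p_1p_2\equiv N$, where $p_1\asymp N^\alpha$ and $\frac14<\alpha<\frac12$, with any exponent below
$$\tfrac12+\min\big\{\tfrac{4\alpha-1}{18},\ \tfrac12-\alpha\big\}.$$
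The gain vanishes at both ends of this range. To reach the primes through Vaughan's identity, we prove the exponent $9/17$ on the whole range $\frac4{17}\le\alpha\le\frac12$. Near $\alpha=\frac12$ we arrange Cauchy's inequality as in the Type II estimates of Zhang [19] and Polymath [14].

Two points keep the proof short. First, a single estimate (Lemma 3.1) covers the whole range. Secondly, we modify the weights at very small moduli so that the main terms disappear. The dispersion then consists of one sum instead of the usual three. This step is similar in spirit to Drappeau's removal of characters of small conductor [4].

**Remark 1.** Our constant is not as good as Lichtman's, and we do not consider the results of [18] on almost primes and twin primes.

## § 2. Preliminary lemmas

Fix $\varepsilon$ and $\mathcal D$ as in Theorem 2, and fix $B\ge1$. Put
$$\mathcal L:=\log N,\qquad z:=\exp\sqrt{\mathcal L}.$$
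Let $\varrho$ be the characteristic function of the integers with no prime factor $\le z$. It is completely multiplicative.

We write $n\sim Y$ for $Y\le n<2Y$, $e(x)$ for $e^{2\pi ix}$, and $\tau$ for the divisor function. In a fraction $\overline u/c$, the bar denotes the inverse modulo $c$. The letter $C$ is an absolute constant which may change from line to line. We take $\eta>0$ sufficiently small in terms of $\varepsilon$, and write $F\lesssim G$ for $F\ll N^{C\eta}G$. Implied constants may depend on $\varepsilon,\eta,A,B$, except that those in $O(\varepsilon)$ are absolute. A quantity is *negligible* if it is $\ll N\mathcal L^{-A}$ for every $A$. For example, $N\mathcal L^C/z$ is negligible.

We use freely the elementary bounds
$$\tau(n)\ll n^\eta,\qquad\sum_{n\le x}\tau(n)^j\ll_jx(\log2x)^{2^j-1},\qquad\sum_{n\le x}(a,n)\le x\,\tau(|a|)\quad(a\ne0).\tag{2.1}$$

The five lemmas of this section are classical. The first is Iwaniec's linear sieve ([10]; [8], § 12.7), specialised to the density $1/\varphi(d)$.

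**Lemma 2.1.** *Let $(a_n)$ be a finite sequence of non-negative numbers, let $X_0>1$, and let $P$ be a product of distinct odd primes less than $\mathcal D^{1/2}$. For $d\mid P$ put $r_d:=\sum_{d\mid n}a_n-X_0/\varphi(d)$. If $\mathcal D$ is large in terms of $\varepsilon$, then*
$$\sum_{(n,P)=1}a_n\le\{e^\gamma+O(\varepsilon)\}X_0\prod_{p\mid P}\Big(1-\frac1{p-1}\Big)+\sum_\lambda\sum_{d\mid P}\lambda(d)r_d,$$
*where $\gamma$ is Euler's constant and $\lambda$ runs over $O_\varepsilon(1)$ well factorable functions of level $\mathcal D$.*

The second is the fundamental lemma of the sieve ([11], Lemma 6.3), taken with level $N^\varepsilon=z^{\varepsilon\sqrt{\mathcal L}}$.

**Lemma 2.2.** *For $x\ge1$ and $(a,d)=1$,*
$$\sum_{\substack{n\le x\\ n\equiv a\ (\mathrm{mod}\ d)}}\varrho(n)=\frac xd\prod_{p\le z,\ p\nmid d}\Big(1-\frac1p\Big)+O\Big(\frac xd\,e^{-\varepsilon\sqrt{\mathcal L}}+N^\varepsilon\Big).$$

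The third follows from Shiu's theorem [17], applied to $\tau$.

**Lemma 2.3.** *Suppose that $|f|\le\tau\mathcal L$ and that $f$ is supported in a subinterval of $[1,N]$ of length $y\ge N^{3/4}$. Then $\Delta(f;d)\ll y\mathcal L^3/d$ for $d\le N^{2/3}$ and $(d,N)=1$.*

We say that $f=\alpha*\beta$ is *of type II* if the following conditions hold.

(i) The functions $\alpha$ and $\beta$ are real, and $\alpha(m)\beta(n)\ne0$ implies $m\sim X$, $n\sim Y$, $\varrho(mn)=1$ and $mn<N$, where
$$N^{4/17}\le Y\le X,\qquad N\mathcal L^{-B}\le XY\le N.\tag{2.2}$$

(ii) One of $\alpha,\beta$ is the restriction of $\varrho\Lambda$ to an interval, and the other is at most $\tau$ in absolute value.

Such a function satisfies $|f|\le\tau\mathcal L$.

**Lemma 2.4.** *If $f$ is of type II, then the sum*
$$\sum_{d\le N^{1/2-\varepsilon/2},\ (d,N)=1}\tau(d)\,|\Delta(f;d)|$$
*is negligible.*

*Proof.* Without the factor $\tau(d)$, this is the Bombieri–Vinogradov theorem for convolutions ([2], Theorem 0; [14], Theorem 2.9). Its hypothesis holds for the factor $\varrho\Lambda$ by the Siegel–Walfisz theorem. Cauchy's inequality and Lemma 2.3 allow us to insert $\tau(d)$. $\square$

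**Lemma 2.5.** *Let $b$ and $c\ge1$ be integers, and let $\mathcal U$ be an arithmetic progression of integers contained in $[1,4c]$. Then*
$$\sum_{u\in\mathcal U,\ (u,c)=1}e\Big(\frac{b\overline u}c\Big)\ll\tau(c)\,(b,c)^{1/2}c^{1/2}\log2c.$$

*Proof.* Detect the congruence defining $\mathcal U$ by an average of additive characters. It then suffices to bound the sum of $e(xu+b\overline u/c)$ over a subinterval of $[1,4c]$, uniformly for real $x$. By Fourier expansion modulo $c$, this sum is
$$\ll\frac1c\sum_{j\ \mathrm{mod}\ c}|\mathrm{Kl}(j,b;c)|\min\{c,\|x-j/c\|^{-1}\},$$
where $\mathrm{Kl}$ is the complete Kloosterman sum. Now apply Weil's bound $|\mathrm{Kl}(j,b;c)|\le\tau(c)(b,c)^{1/2}c^{1/2}$ ([11], Corollary 11.12). $\square$

## § 3. A mean value of Kloosterman fractions

The next estimate is the source of our gain over the exponent $\frac12$. The numerator $a$, which will be a multiple of $N$, enters only through the divisor function.

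**Lemma 3.1.** *Let $a$ be an integer and $1\le|a|,H,S,T,V\le N^2$. For each $v\sim V$, let $\mathcal U_v\subset[1,4VT^2]$ be an arithmetic progression of at most $Z$ integers. If $|\xi(h,s,t)|\le1$, then*
$$\sum_{v\sim V}\sum_{u\in\mathcal U_v}\Bigg|\sum_{\substack{1\le h\le H,\ s\sim S,\ t\sim T\\(us,vt)=1}}\xi(h,s,t)\,e\Big(\frac{ah\,\overline{us}}{vt}\Big)\Bigg|^2\lesssim VZ\cdot HST+V^{3/2}T\,(HST)^2.$$

*Proof.* Expand the square, with variables $h,s,t,h',s',t'$, and put $j:=hs't'-h'st$. By the divisor bound, the equation $j=0$ has $\lesssim HST$ solutions. These give the first term.

Suppose $j\ne0$, and fix $v$ with $(s,vt)=(s',vt')=1$. The sum over $u$ is that of Lemma 2.5, with
$$c=vtt',\qquad b=a\,(h\overline s\,t'-h'\overline{s'}\,t),$$
where $s$ and $s'$ are inverted modulo $vt$ and $vt'$ respectively. We have
$$(b,v)=(aj,v),\qquad(b,t)=(aht',t),\qquad(b,t')=(ah't,t').$$
Since $(b,c)\le(b,v)(b,t)(b,t')$, the sum over $u$ is
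$$\lesssim V^{1/2}T\,(aj,v)\,\{(aht',t)+(ah't,t')\}.$$
Use (2.1) to sum over $v$, and then over $t$ in the first term and over $t'$ in the second. Each greatest common divisor is $\lesssim1$ on average, and the second term of the lemma follows. $\square$

## § 4. The dispersion method

We now prove the bilinear estimate on which Theorem 2 rests.

**Proposition 1.** *Let $f=\alpha*\beta$ be of type II, and put $Q:=N^{9/17-\varepsilon}/Y$. Let $\lambda_1,\lambda_2$ be bounded by $1$ in modulus and supported on integers prime to $N$, lying in $[1,Q]$ and $[1,YN^{-\varepsilon}]$ respectively. Then*
$$\sum_{q,r}\lambda_1(q)\lambda_2(r)\,\Delta(f;qr)$$
*is negligible.*

*Proof.* By linearity we may suppose that $\lambda_1,\lambda_2$ are real.

**1° Modification of the weights**

For any $\lambda$ write $\widetilde\lambda(d):=\sum_{q\equiv0\ (\mathrm{mod}\ d)}\lambda(q)/q$. Thus $\widetilde\lambda_1(d)\ll\mathcal L/d$. Define
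$$\kappa(q):=q\sum_{j\le z/q}\mu(j)\,\widetilde\lambda_1(jq),\qquad\nu:=\lambda_1-\kappa.$$
Both functions are $\ll\mathcal L^2$ and are supported on integers $q\le Q$ prime to $N$. Also $\kappa(q)=0$ for $q>z$. Möbius inversion gives $\widetilde\kappa(d)=\widetilde\lambda_1(d)$ for $d\le z$. Hence
$$\widetilde\nu(d)=0\quad(d\le z),\qquad\widetilde\nu(d)\ll\mathcal L/d\quad(d>z).\tag{4.1}$$
As $zYN^{-\varepsilon}\le N^{1/2-\varepsilon/2}$, Lemma 2.4 shows that the contribution of $\kappa$ is negligible. So we may replace $\lambda_1$ by $\nu$.

The second term in the definition of $\Delta$ now contributes, up to sign,
$$\sum_{q,r}\frac{\nu(q)\lambda_2(r)}{\varphi(qr)}\sum_{(\ell,qr)=1}f(\ell).\tag{4.2}$$
Every prime factor of $\ell$ exceeds $z$, so dropping the condition $(\ell,qr)=1$ changes the inner sum by $O(N\mathcal L^3/z)$. Moreover, by (4.1),
$$\sum_q\frac{\nu(q)}{\varphi(qr)}=\frac1{\varphi(r)}\sum_q\frac{\nu(q)}q\sum_{\substack{d\mid q\\(d,r)=1}}\frac{\mu(d)^2}{\varphi(d)}=\frac1{\varphi(r)}\sum_{(d,r)=1}\frac{\mu(d)^2\,\widetilde\nu(d)}{\varphi(d)}\ll\frac{\mathcal L}{z\varphi(r)}.$$
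Thus (4.2) is negligible. It remains to prove the same for
$$\Psi:=\sum_{r\sim R}\sum_m\lambda_2(r)\alpha(m)\Phi(r,m),\qquad\Phi(r,m):=\sum_{\substack{n,q\\ mn\equiv N\ (\mathrm{mod}\ qr)}}\beta(n)\nu(q),$$
where $R$ is a power of $2$ with $1\le R\le YN^{-\varepsilon}$.

By the divisor bound, the terms with $n\mid N$ contribute $\lesssim X\le N^{13/17}$ to $\Psi$. We may therefore set $\beta(n)=0$ for these $n$. Then $mn\ne N$ for every integer $m$ whenever $\beta(n)\ne0$.

**2° Cauchy's inequality**

Fix a smooth function $\psi\ge0$, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. We have $\Psi^2\ll RX\mathcal L^CW$, where
$$W:=\sum_{r\sim R,\ (r,N)=1}\ \sum_m\psi(m/X)\,\Phi(r,m)^2.$$
So it is enough to show that, for every $A$,
$$W\ll XY^2R^{-1}\mathcal L^{-A}.\tag{4.3}$$

On expanding the square we meet the system
$$mn_1\equiv N\ (\mathrm{mod}\ q_1r),\qquad mn_2\equiv N\ (\mathrm{mod}\ q_2r).\tag{4.4}$$
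Since $(q_1q_2r,N)=1$, it is soluble in $m$ exactly when
$$(n_1,q_1r)=(n_2,q_2r)=1,\qquad n_1\equiv n_2\ (\mathrm{mod}\ r(q_1,q_2)).\tag{4.5}$$
The solutions then form one class $m_0$ modulo $w:=r[q_1,q_2]$.

Let $W_0$ be the part of $W$ with $(n_1,n_2)>1$. Here $n_2\equiv n_1\ (\mathrm{mod}\ pr)$ for some prime $p\mid n_1$, and $p>z$. Given $r$ and $n_1$, the number of such $n_2$ is $\ll1+Y\mathcal L/(zR)\ll Y\mathcal L/(zR)$. The sum of $|\nu(q_i)|$ over $q_i$ is $\ll\mathcal L^2\tau(|N-mn_i|)$, and $r$ divides $N-mn_1$. Using $2xy\le x^2+y^2$ and the symmetry between $n_1$ and $n_2$, we get
$$W_0\ll\frac{Y\mathcal L^C}{zR}\sum_{m\le3X}\sum_n\beta(n)^2\tau(|N-mn|)^3\ll\frac{Y\mathcal L^C}{zR}\sum_{\substack{\ell\le6N\\ \ell\ne N}}\tau(\ell)^3\tau(|N-\ell|)^3.$$
By Cauchy's inequality and (2.1), this is $\ll NY\mathcal L^C/(zR)$. In view of (2.2), it satisfies the bound in (4.3).

From now on $(n_1,n_2)=1$, and in particular $n_1\ne n_2$. With $\widehat\psi(y):=\int\psi(x)e(-xy)\,dx$, Poisson's formula gives
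$$\sum_{m\equiv m_0\ (\mathrm{mod}\ w)}\psi\Big(\frac mX\Big)=\frac Xw\sum_{h\in\mathbb Z}\widehat\psi\Big(\frac{hX}w\Big)\,e\Big(\frac{hm_0}w\Big).\tag{4.6}$$
Accordingly $W=W_0+W_1+W_2$, where $W_1$ comes from $h=0$ and $W_2$ from $h\ne0$.

**3° The zero frequency**

Fix $r,n_1,n_2$ with $n_1-n_2=rj$. Then $(n_1n_2,r)=1$ automatically. By (4.5), we must sum $\nu(q_1)\nu(q_2)/[q_1,q_2]$ subject to $(q_1,q_2)\mid j$ and $(q_1,n_1)=(q_2,n_2)=1$. Dropping the two coprimality conditions costs
$$\ll\mathcal L^4\sum_{p\mid n_1n_2}\ \sum_{d\le Q^2,\ p\mid d}\frac{\tau(d)^2}d\ll\frac{\mathcal L^C}z.$$

Let $c_d(j)$ be Ramanujan's sum. Recall that $|c_d(j)|\le(d,j)$, and that $\sum_{d\mid g}c_d(j)$ equals $g$ if $g\mid j$ and $0$ otherwise. Hence (4.1) gives
$$\sum_{(q_1,q_2)\mid j}\frac{\nu(q_1)\nu(q_2)}{[q_1,q_2]}=\sum_dc_d(j)\,\widetilde\nu(d)^2\ll\mathcal L^2\sum_{d>z}\frac{(d,j)}{d^2}\ll\frac{\mathcal L^2\tau(|j|)}z.$$
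Summing over $r\mid n_1-n_2$ and over $n_1,n_2$, we find
$$W_1\ll\frac{X\mathcal L^C}{zR}\sum_{\substack{n_1,n_2\sim Y\\ n_1\ne n_2}}\tau(n_1)\tau(n_2)\tau(|n_1-n_2|)^2\ll\frac{XY^2\mathcal L^C}{zR}.$$
This also satisfies the bound in (4.3).

**4° Reduction of $W_2$ to Kloosterman fractions**

Write
$$g:=(q_1,q_2),\qquad q_1=gs,\qquad q_2=gt,\qquad n_1-n_2=rgk,$$
so that $w=rgst$. Given the last equation, the conditions $(s,t)=1$, $(n_1,n_2)=1$ and (4.5) together are equivalent to $(n_2s,n_1t)=1$.

By (4.4) there are integers $j_1,j_2$ with $m_0n_1=N+rgsj_1$ and $m_0n_2=N+rgtj_2$. Eliminating $m_0$ gives $n_2sj_1-n_1tj_2=Nk$. Therefore
$$\frac{m_0}w=\frac N{n_1w}+\frac{j_1}{n_1t}\equiv\frac N{n_1w}+\frac{Nk\,\overline{n_2s}}{n_1t}\pmod1.$$
The term of index $h$ in (4.6) thus equals
$$\frac Xw\,G\Big(\frac{hX}w\Big)\,e\Big(\frac{Nkh\,\overline{n_2s}}{n_1t}\Big),\qquad G(y):=\widehat\psi(y)\,e\Big(\frac{Ny}{n_1X}\Big).$$

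Fix $g\le Q$, and restrict to $s\sim S$, $t\sim T$, where $S,T\le Q$ are powers of $2$. The original sum is symmetric in the indices $1$ and $2$, so we may assume $S\le T$. By complex conjugation we may assume $h\ge1$. Put
$$K:=\frac Y{Rg},\qquad H:=N^\eta\,\frac{RgST}X.$$
We have $0<|k|\le K$. Since $\widehat\psi$ decays rapidly, the terms with $h>H$ contribute $O(1)$ in total to $W_2$. Let $W(g,S,T)$ be the sum of the terms with $1\le h\le H$. It is empty unless $K,H\ge1$, in which case
$$H\le KH\lesssim\frac{YST}X\lesssim\frac{Y^2ST}N.\tag{4.7}$$

Next we separate the variables. Let $G^*(\zeta):=\int_0^\infty G(y)y^{\zeta-1}dy$. Since $N/(n_1X)\le\mathcal L^B$, two integrations by parts give $G^*(\zeta)\ll\mathcal L^{2B}|\zeta|^{-2}$ on the line $\Re\zeta=\eta$, uniformly in $n_1$. By Mellin inversion,
$$\frac Xw\,G\Big(\frac{hX}w\Big)=\frac1{2\pi i}\int_{(\eta)}G^*(\zeta)\Big(\frac X{rgST}\Big)^{1-\zeta}\Big(\frac Ss\Big)^{1-\zeta}\Big(\frac Tt\Big)^{1-\zeta}h^{-\zeta}\,d\zeta.$$
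It follows that
$$W(g,S,T)\lesssim\frac X{RgST}\,E,\tag{4.8}$$
where, for some $\xi_1,\xi_2$ bounded by $1$ and independent of $k,n_1,n_2$,
$$E:=\sum_{0<|k|\le K}\ \sum_{n_1\sim Y}\ \sum_{n_2\in\mathcal U(k,n_1)}\Bigg|\sum_{\substack{1\le h\le H,\ s\sim S,\ t\sim T\\(n_2s,n_1t)=1}}\xi_1(s)\,\xi_2(h,t)\,e\Big(\frac{Nkh\,\overline{n_2s}}{n_1t}\Big)\Bigg|.$$
Here $\mathcal U(k,n_1):=\{n_1-rgk:r\sim R\}\cap[Y,2Y)$ is an arithmetic progression with at most $R$ terms. The number of triples $(k,n_1,n_2)$ is $\ll KYR\le Y^2$.

**5° Estimation of $E$**

We claim that
$$\Big(\frac E{Y^2ST}\Big)^2\lesssim N^{-\varepsilon}.\tag{4.9}$$
In both cases below we use Cauchy's inequality and then, for each $k$, Lemma 3.1 with $a=Nk$ and $v=n_1$. Recall that $S\le T\le Q$ and $QY=N^{9/17-\varepsilon}$.

*The case $N^{8/17}\le Y\le N^{1/2}$.* Take $u=n_2$ and $Z=R$. This gives
$$E^2\lesssim Y^2K\,\{YR\cdot HST+Y^{3/2}T(HST)^2\}.$$
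By (4.7),
$$\Big(\frac E{Y^2ST}\Big)^2\lesssim\frac{RKH}{YST}+\frac{KH^2T}{Y^{1/2}}\lesssim\frac RX+\frac{(QY)^5}{Y^{3/2}N^2}\le N^{-\varepsilon}+N^{-1/17}.$$

*The case $N^{4/17}\le Y\le N^{8/17}$.* First move the sum over $s$ outside the absolute value, so that there are $\ll Y^2S$ outer terms. After Cauchy's inequality put $u=n_2s$. Each $u\le4YS$ arises $\lesssim1$ times, and $4YS\le4YT^2$. Apply the lemma with $\mathcal U_v=[1,4YS]\cap\mathbb Z$ and with $1$ in place of its parameter $S$. This gives
$$E^2\lesssim Y^2SK\,\{Y^2S\cdot HT+Y^{3/2}T(HT)^2\}.$$
By (4.7),
$$\Big(\frac E{Y^2ST}\Big)^2\lesssim\frac{KH}T+\frac{KH^2T}{Y^{1/2}S}\lesssim\frac{Y\cdot QY}N+\frac{(QY)^4}{Y^{1/2}N^2}\le N^{-\varepsilon}+N^{-4\varepsilon}.$$

This proves (4.9). Insert it in (4.8), and sum over $g\le Q$ and the $O(\mathcal L^2)$ pairs $S,T$. We obtain
$$W_2\lesssim XY^2R^{-1}N^{-\varepsilon/2}.$$
As $\eta$ is small in terms of $\varepsilon$, this completes the proof of (4.3) and of the proposition. $\square$

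## § 5. Proof of Theorem 2

Put $U:=N^{4/17}$, and let the subscripts $<$ and $\ge$ denote restriction to $[1,U)$ and $[U,\infty)$. Vaughan's identity reads
$$\Lambda_\ge=\mu_<*\log-\ \mu_<*\Lambda_<*1+(\mu_\ge*1)*\Lambda_\ge.$$
Multiply it by $\varrho$ and restrict to $[1,N)$. We get
$$\Lambda_N=f_0+f_1-f_2+f_3,$$
where $f_1,f_2,f_3$ come from the three terms on the right, and $f_0$ is the part of $\Lambda_N$ supported on integers less than $U$ and on powers of primes $p\le z$.

Note that $|\lambda|\le1$. All moduli $d$ below are prime to $N$. The contribution of $f_0$ is negligible, because
$$\sum_{d\le\mathcal D}|\Delta(f_0;d)|\ll\sum_{\ell<N}f_0(\ell)\{\tau(N-\ell)+\mathcal L\}\lesssim U.$$

**1° The functions $f_1$ and $f_2$**

For $\ell<N$, each of these has the form
$$f(\ell)=\sum_{mn=\ell,\ m<U^2}b(m)\varrho(n)(\log n)^i,\qquad|b(m)|\le\mathcal L,\quad i\in\{0,1\}.$$
Only those $m$ with $(m,d)=1$ contribute to $\Delta(f;d)$. For such $m$, we are comparing a sum over $n$ in one reduced class modulo $d$ with its average over all reduced classes. The main term in Lemma 2.2 is the same for every reduced class. So partial summation gives
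$$\sum_{d\le\mathcal D}|\Delta(f;d)|\ll\mathcal L^2\sum_{d\le\mathcal D}\sum_{m<U^2}\Big(\frac N{md}\,e^{-\varepsilon\sqrt{\mathcal L}}+N^\varepsilon\Big).$$
This is negligible, since $\mathcal DU^2=N^{1-2\varepsilon}$.

**2° The function $f_3$**

Take $B:=A+4$ and $\delta:=\mathcal L^{-B}$. Both $\mu_\ge*1$ and $\Lambda_\ge$ are supported in $[U,\infty)$. Cut this range into the intervals $[U(1+\delta)^i,U(1+\delta)^{i+1})$. A pair of intervals whose left endpoints $X\ge Y$ satisfy
$$\delta N\le XY\le(1+\delta)^{-2}N$$
gives a function of type II. There are $O(\mathcal L^{2B+2})$ such pairs.

The rest of $f_3$ is bounded by $\tau\mathcal L$ and supported in $[1,4\delta N]\cup[(1-2\delta)N,N)$. By Lemma 2.3 it contributes $\ll\delta N\mathcal L^4=N\mathcal L^{-A}$.

It remains to show that each function $f$ of type II makes a negligible contribution. Since $\mathcal D=Q\cdot YN^{-\varepsilon}$ and both factors exceed $1$, we can write $\lambda=\lambda_1*\lambda_2$ with these two levels. Then
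$$\sum_{(d,N)=1}\mu(d)^2\lambda(d)\Delta(f;d)=\sum_j\mu(j)\sum_{\substack{j\mid q,\ j\mid r\\(qr,N)=1}}\mu(q)^2\lambda_1(q)\,\mu(r)^2\lambda_2(r)\,\Delta(f;qr).$$
For any $A'>0$, the inner sum is $\ll N\mathcal L^{-2A'}$ by Proposition 1, uniformly in $j$. It is also $\ll N\mathcal L^5/j^2$ by Lemma 2.3. Using the first bound for $j\le\mathcal L^{A'}$ and the second otherwise, we get a total of $O(N\mathcal L^{5-A'})$. Theorem 2 follows. $\square$

## § 6. Proof of Theorem 1

Apply Lemma 2.1 with
$$a_n:=\Lambda(N-n)\quad(1\le n<N),\qquad X_0:=\sum_{\ell<N}\Lambda(\ell),\qquad P:=\prod_{p<\mathcal D^{1/2},\ p\nmid N}p.$$
For $d\mid P$ and $d\le\mathcal D$, we have $r_d=\Delta(\Lambda_N;d)+O(\mathcal L^2/\varphi(d))$. Restricting a well factorable function to the integers with no prime factor $\ge\mathcal D^{1/2}$ leaves it well factorable. Hence Theorem 2 shows that the remainder term in Lemma 2.1 is negligible.

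The prime number theorem gives $X_0=\{1+o(1)\}N$. Since $N$ has at most three prime factors $\ge\mathcal D^{1/2}$, Mertens' formula gives
$$\prod_{p\mid P}\Big(1-\frac1{p-1}\Big)=\{1+o(1)\}\frac{4e^{-\gamma}C_N}{\log\mathcal D}.$$
As $C_N\gg1$, we conclude that for $N\ge N_0(\varepsilon)$,
$$\sum_{(n,P)=1}a_n\le\Big\{\frac{68}9+O(\varepsilon)\Big\}\frac{C_NN}{\mathcal L}.$$

Every prime $p$ counted by $D(N)$ with $N^{1-\varepsilon}\le p\le N-N^{1/2}$ contributes at least $(1-\varepsilon)\mathcal L$ to the left-hand side, through $n=N-p$. The remaining primes number $O(N^{1-\varepsilon})$. Therefore
$$D(N)\le\Big\{\frac{68}9+O(\varepsilon)\Big\}\Theta(N)$$
for all sufficiently large even $N$. Since $\varepsilon$ is arbitrarily small and $68/9<7.8209$, Theorem 1 is proved. $\square$
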